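\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\lw}{\ell_{\rm wall}}

\begin{document}
\title[Breakdown of the boundary layer of a point vortex]{The boundary layer of a point vortex in $\R^2_+$: Finite-time breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point vortex above a no-slip wall is the basic model of vortex-induced separation. Wang, Yue and Zhang recently justified the Prandtl description of this flow for a short time. We prove that the description has a finite lifespan. For every circulation $\alpha\neq0$ and height $y_0$, the Prandtl system driven by the vortex has no classical solution with bounded velocity and bounded tangential derivative up to the time $4\pi T_*y_0^2/|\alpha|$, where $T_*$ is an absolute constant. Consequently the Navier-Stokes solutions must leave the Prandtl regime in finite time. This confirms the breakdown found numerically by Walker and by Peridier, Smith and Walker. The problem has no symmetry axis and no large parameter. The proof shows that a long-lived solution would contain an unbroken jet, and that the fluid below this jet would accumulate at an impossible rate.
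\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier results}
We consider the Navier-Stokes equations in the half-plane,
\begin{equation}\label{NS}
\pa_t\bu^\nu+\bu^\nu\cdot\nabla\bu^\nu-\nu\Delta\bu^\nu+\nabla p^\nu=0,\qquad \operatorname{div}\bu^\nu=0,\qquad \bu^\nu|_{y=0}=0,
\end{equation}
for $\bu^\nu=(u^\nu,v^\nu)$, with initial vorticity $\alpha\delta_{(0,y_0)}$, where $\alpha\ne0$ and $y_0>0$. This problem has a unique global solution for each $\nu>0$; see \cite{DG} and \cite[Theorem 1.1]{WYZ}. In an ideal fluid the vortex travels along the wall with speed $c_0=\alpha/(4\pi y_0)$. We write $\bu^e$ for this ideal flow. Its slip velocity on the wall is
\[
u^e(t,x)=\frac{4c_0y_0^2}{(x-c_0t)^2+y_0^2}.
\]
In the variable $z=y/\sqrt\nu$, the boundary layer is governed by the Prandtl system
\begin{equation}\label{Prandtl}
\left\{\begin{aligned}
&\pa_tu^p+u^p\pa_xu^p+v^p\pa_zu^p-\pa_z^2u^p=\pa_tu^e+u^e\pa_xu^e,\qquad v^p=-\int_0^z\pa_xu^p\,dz',\\
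&u^p|_{z=0}=0,\qquad u^p|_{t=0}=u^e(0,x).
\end{aligned}\right.
\end{equation}

Short-time Prandtl expansions were established by Sammartino and Caflisch \cite{SC} for analytic data, and by Maekawa \cite{Mae} for regular vorticity supported away from the wall. Wang, Yue and Zhang \cite{WYZ} treated the point vortex. They proved that, on a time interval independent of $\nu$, the solution of \eqref{NS} is a Lamb-Oseen vortex plus a Prandtl boundary layer, up to a small error. It is natural to ask whether this picture persists for all time.

Computations say that it does not. Walker \cite{Wa} found that the solution of \eqref{Prandtl} erupts from the wall. Peridier, Smith and Walker \cite{PSW} identified a finite-time singularity of the type discovered by van Dommelen and Shen \cite{vDS}. The problem has since been a standard model of unsteady separation; see \cite{DSW,GSS}.

Rigorous blow-up for the unsteady Prandtl system goes back to E and Engquist \cite{EE}. It was extended to nonzero outer flows by Kukavica, Vicol and Wang \cite{KVW}, and described in detail by Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM}. These works use solutions that are odd in $x$, for which a closed equation holds on the axis, and they choose the initial data so that this equation blows up. Singularities without symmetry were analyzed in \cite{CGM} for the inviscid Prandtl system. The onset of back flow was proved in \cite{WZ}, and steady separation in \cite{DM,SWZ}. None of these results applies to \eqref{Prandtl}, where the data are prescribed and there is no axis. We are not aware of an earlier proof that the layer of a travelling vortex breaks down.

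We call $u^p$ a \emph{regular solution on $[0,T]$} if the following hold:
\begin{itemize}
\item $u^p$ and $\pa_zu^p$ have continuous derivatives $\pa_t,\pa_x,\pa_z,\pa_z^2$ on $(0,T]\times\R\times[0,\infty)$, where the equation and the wall condition are satisfied;
\item $u^p$ and $\pa_xu^p$ are bounded;
\item the initial value is attained locally uniformly in $\{z>0\}$.
\end{itemize}
The matching condition $u^p\to u^e$ as $z\to\infty$ is then automatic; see Lemma \ref{lem:basic}. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $T_*$ such that, for all $\alpha\neq0$ and $y_0>0$, the system \eqref{Prandtl} has no regular solution on $[0,T^*]$, where
\[
T^*=\frac{4\pi y_0^2}{|\alpha|}\,T_*.
\]
\end{theorem}

This has a direct consequence for the Navier-Stokes equations.

\begin{theorem}\label{thm:NS}
Let $T>T^*$ and $S=\R\times(0,y_0/2)$. Let $\bu^\nu$ be solutions of \eqref{NS}, smooth for $t>0$, such that $\bu^\nu(t)\to\bu^e(0)$ in $\mathcal D'(S)$ as $t\to0$. Then there is no sequence $\nu\to0$ along which both
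\begin{equation}\label{NS1}
\bu^\nu\to\bu^e\quad\text{in }L^2_{\rm loc}([0,T]\times\overline S)
\end{equation}
and
\begin{equation}\label{NS2}
\sup_\nu\ \sup_{(0,T)\times S}\Big(\sum_{j=0}^3|\pa_x^ju^\nu|+\sqrt{\nu t}\,|\pa_yu^\nu|\Big)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
The proof is by contradiction. It does not locate the singularity or give its profile, and it yields no useful value of $T_*$. Theorem \ref{thm:NS} does not decide which of \eqref{NS1} and \eqref{NS2} fails. In particular, the inviscid limit in $L^2$ after breakdown remains open.
\end{remark}

\subsection{Main ideas}

\subsubsection{The phase plane}
In the frame of the vortex the outer flow is steady and the wall moves. We normalize the wall speed to $1$. The outer flow is then $U(x)=(x^2-3)/(x^2+1)$. We follow the pair $(x,u)$ in the phase plane of the equation $\ddot X=UU'(X)$, whose orbits are the level sets of $\ell=\frac12(u^2-U^2)$. Along an orbit, $u-\dot X$ solves a linear parabolic equation in $(t,y)$ whose coefficients are controlled by $\pa_xu$. Hence, in a regular solution, fluid cannot overtake an orbit that is ahead of it and at least as fast as all the fluid at its position.

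The phase-plane description is the kinetic form of the long-wave equations \cite{Za}. Maximum principles for the shape of Prandtl profiles go back to Nickel \cite{Ni}, and we use the classical zero-number argument \cite{Ma}. Our shear bounds are comparisons in Crocco's variables, in the spirit of Oleinik \cite{OS}.

\subsubsection{The jet}
Ahead of the vortex the wall gives the fluid a positive level $\ell$. This fluid passes under the vortex as a jet with $u>|U|$. We show that for large times the jet is present at \emph{every} position $-\frac32\le x\le x_*$, for any given $x_*<1$. This must be done without a bound on $\pa_xu$, so the jet could in principle be cut at arbitrarily small scales. Two facts prevent this. The algebraic decay of the slip velocity makes the jet very thick at low levels. Near a weak point of the jet, on the other hand, the friction acting on it is small. Together these give a Harnack inequality for the strength of the jet.

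\subsubsection{The fluid below the jet}
The jet seals off a layer next to the wall, which meets an adverse pressure gradient for $x>0$. We measure its deficit of energy and momentum, corrected by the enstrophy. The inflow of this quantity exceeds everything that friction from the wall and from the jet can remove, so the layer grows exponentially. But its fluid cannot flow back under the vortex, and this limits the growth to a linear rate.

The comparison between inflow and friction is quantitative. This is to be expected, since computations indicate that a sufficiently fast wall suppresses separation \cite{DWS}. It reduces to five elementary integrals, which are estimated in Appendix \ref{app}.

\subsection{Notation}
\begin{enumerate}
\item $f_\pm=\max(\pm f,0)$ for $f=\om$ and for explicit scalar expressions. Intervals may be empty.
\item $C,c,K$ and the times $T_0,T_1,\dots$ do not depend on the solution or on $T$. They may depend on the parameters $x_*$ and $\eps$ once these are fixed. Constants that depend on the solution are denoted by $\Lambda$.
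\item Throughout, $\sigma=\frac1{32}$ and $\gamma=\frac{99}{100}$. We use that $\gamma\ge1-\sigma$ and $(1+\sigma)(2-\frac1\gamma)>1+\frac\sigma2$.
\end{enumerate}

\section{The boundary layer in the frame of the vortex}

\subsection{Normalization}
We take $|c_0|t/y_0$, $\operatorname{sgn}(c_0)(c_0t-x)/y_0$, $z\sqrt{|c_0|/y_0}$ and $1-u^p/c_0$ as the new $t,x,y$ and $u$. Then \eqref{Prandtl} becomes
\begin{equation}\label{eq}
u_t+uu_x+vu_y-u_{yy}=-P,\qquad v=-\int_0^yu_x\,dy',\qquad u|_{y=0}=1,\qquad u|_{t=0}=U,
\end{equation}
where
\[
U(x)=\frac{x^2-3}{x^2+1},\qquad P(x)=-UU'=\frac{8x(3-x^2)}{(1+x^2)^3}.
\]
From now on $u$ is a regular solution of \eqref{eq} on $[0,T]$. Our goal is to bound $T$ by an absolute constant.

Put $V=|U|$ and $\om=u_y$. Then
\begin{equation}\label{vort}
\om_t+u\om_x+v\om_y=\om_{yy},\qquad \om_y|_{y=0}=P.
\end{equation}
A \emph{characteristic} is a solution of $\ddot X=-P(X)$. We use $w$ for the velocity coordinate in the phase plane, and set
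\[
\cT=\pa_t+w\pa_x-P\pa_w,\qquad \ell(x,w)=\tfrac12(w^2-U^2),\qquad \lw(x)=\ell(x,1)=\frac{4(x^2-1)}{(1+x^2)^2}.
\]
The \emph{level} $\ell$ is constant along characteristics. The function $\lw$ increases to $\frac12$ on $(-\infty,-\sqrt3]$, decreases on $[-\sqrt3,0]$, and is negative on $(-1,1)$. For a Lipschitz function $\psi(t,x,w)$ evaluated at $w=u$, we have
\begin{equation}\label{kin}
\pa_t[\psi]+\pa_x[u\psi]+\pa_y[v\psi]=\cT\psi+\psi_w\om_y .
\end{equation}

\subsection{Maximum principles along characteristics}
For a $C^2$ curve $X$, the function $\zeta(t,y)=u(t,X(t),y)-\dot X(t)$ satisfies
\begin{equation}\label{lin}
\zeta_t-\zeta_{yy}+v\zeta_y+u_x\zeta=-P(X)-\ddot X,\qquad \zeta(t,0)=1-\dot X.
\end{equation}
Here $|u_x|\le\Lambda$, $|v|\le\Lambda y$, and $\zeta$ is bounded. So the weak and strong maximum principles apply, also on the half-line and with a jump in the data at $t=y=0$.

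\begin{lemma}\label{lem:sturm}
Let $X$ be a characteristic on $[t_0,t_1]$, let $Y(t)>0$ be continuous or identically $+\infty$, and let $f=\zeta$ or $f=-\zeta$. Suppose that $f\ge0$ at $t=t_0$, that $f(t,Y(t))\ge0$ if $Y$ is finite, and that $\{t:f(t,0)<0\}$ is an interval. Then $\{y<Y(t_1):f(t_1,y)<0\}$ is an interval.
\end{lemma}

\begin{proof}
By the maximum principle, every component of $\{f<0\}$ in $\{y<Y\}$ meets the wall. Hence $\{f<0\}$ is connected. Two of its points at time $t_1$ can be joined by a simple path in $\{f<0,\ t<t_1\}$. The strong maximum principle in the region enclosed by this path gives $f<0$ between the two points.
\end{proof}

The strength of the jet is measured by the locally Lipschitz function
\[
b(t,x)=\ell\big(x,\max_yu(t,x,y)\big).
\]
Since $\max_yu\geq1$, we have $b\ge\lw$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $U\le u\le\sqrt{1+U^2}$. In particular $\ell(x,u)\le\frac12$.
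\item $u-U+\sqrt t\,|\om|\le\Lambda(1+x^2)^{-1}(1+y^2)^{-1}$.
\item If $x\le1$ and $w\ge V(x)$, then $\{y:u(t,x,y)>w\}$ is an interval.
\item Let $h>0$, $-\sqrt3\le x_0\le1$ and $b(t_0,x_0)\le h$. Then $b\le h$ along the characteristic of level $h$ that leaves $(t_0,x_0)$ to the right, as long as $x\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{lin} along the characteristics $\dot X=U(X)$ and $\dot X=\sqrt{1+U(X)^2}$.

Along the first of these, $\zeta$ vanishes initially and equals $4/(1+X^2)$ on the wall. Comparison with a multiple of $e^{\Lambda t}(1+y^2)^{-1}$ gives the bound on $u-U$ in (2). The bound on $\om$ follows from the parabolic gradient estimates \cite{LSU}. For large $y$ we apply them in a frame moving with velocity $v$, in which the drift is bounded on unit scales.

For (3) with $w>V$, use Lemma \ref{lem:sturm} with $f=-\zeta$, $t_0=0$ and $Y=\infty$. This is allowed because $\{x\le1:\lw>\ell\}$ is an interval for each $\ell>0$. Then let $w\downarrow V$.

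In (4) we have $\lw\le h$ on $[x_0,1]$. So $\zeta\le0$ initially and on the wall.
\end{proof}

\subsection{Bounds on the shear}
Fix a sign $\pm$. Let $\Phi(t,x,w)>0$ be $C^1$, and $C^2$ in $w$. A \emph{contact point} is a point $(t,x,y)$ where $\pm\om=\Phi(t,x,u)$.

\begin{lemma}\label{lem:comp}
Consider a region $\{t_0<t\le t_1,\ a_1(t)\le x\le a_2(t),\ y\ge0\}$, where the $a_i$ are piecewise smooth or infinite. Suppose that $\pm\om<\Phi$ for $t$ near $t_0$ and for large $|x|+y$. Suppose also that at every contact point:
\begin{enumerate}
\item[(a)] $\cT\Phi>\Phi^2\Phi_{ww}$, if $y>0$;
\item[(b)] $\pm(\Phi\Phi_w-P)<0$, if $y=0$;
\item[(c)] $u\le\dot a_1$ if $x=a_1$, and $u\ge\dot a_2$ if $x=a_2$.
\end{enumerate}
Then $\pm\om<\Phi$ in the region.
\end{lemma}

\begin{proof}
Let $f=\pm\om-\Phi(t,x,u)$, and consider a contact point with the smallest $t$. If $y=0$, then $f_y=\pm(P-\Phi\Phi_w)>0$, which is impossible. If $y>0$, then (c) gives $f_t+uf_x+vf_y-f_{yy}\ge0$. By \eqref{kin} and \eqref{vort}, the left side equals $\Phi^2\Phi_{ww}-\cT\Phi$. This contradicts (a).
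\end{proof}

In all applications below, the condition for large $|x|+y$ follows from Lemma \ref{lem:basic}(2). We define
\begin{equation}\label{defk}
k(x)=\big(\tfrac{13}{20}+\tfrac32x\big)^{-1/2}\qquad(x\ge0).
\end{equation}

\begin{lemma}\label{lem:shear}
We have
\begin{align}
-\om&\le C(1+t^{-1/2})(u-U)^\gamma&&\text{for }x\in\R,\label{neg}\\
\om&\le(1-e^{-t/10})^{-1/2}\,k(x)\big(\tfrac12-\ell(x,u)\big)^{3/4}&&\text{for }0\le x\le\sqrt3,\label{pos}
\end{align}
and $|\om|\le K$ for $t\ge\frac12$, $x\le\sqrt3$.
\end{lemma}

\begin{proof}
Let $t',\eta>0$ be small. They tend to zero at the end.

For \eqref{neg}, take $\Phi=A(1+(t-t')^{-1})^{1/2}(w-U+\eta)^\gamma$. We have $\cT(w-U)=-U'(w-U)$, and $u-U$ is bounded by Lemma \ref{lem:basic}(1). Hence
\[
\cT\Phi\ge-C\big(1+(t-t')^{-1}\big)\Phi,\qquad \Phi^2\Phi_{ww}\le-cA^2\big(1+(t-t')^{-1}\big)\Phi.
\]
So (a) holds for large $A$. So does (b), since $|P|\le C(1-U)$.

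For \eqref{pos}, we work in $x\le\sqrt3$. Condition (c) holds because $u\ge U(\sqrt3)=0$ on the right boundary. Choose a smooth $m>0$ with $0\le m'\le\frac32$, $\inf m>0$, $m=k^{-2}$ on $[0,\sqrt3]$, and
\begin{equation}\label{mcond}
m\,|U'|<\frac{3}{4\sqrt2}\qquad\text{on }[-\sqrt3,0].
\end{equation}
A slight smoothing of $\max(\frac15,\frac{13}{20}+\frac32x)$ will do. Indeed, $|U'|<2.6$ and $3/(4\sqrt2)>0.53$. Moreover $8r(\frac{13}{20}-\frac32r)<0.53(1+2r^2)$ for all $r$, because $5.2^2<4\cdot13.06\cdot0.53$.

Take $\Phi=(\chi m)^{-1/2}q^{3/4}$, with $q=\frac12-\ell+\eta$ and $\chi=1-e^{-(t-t')/10}$. Condition (a) reads
\[
m\chi'+w\chi m'<\frac32\cdot\frac{q+w^2/4}{\sqrt q}.
\]
The right side is at least $\frac32|w|$. It also exceeds $\frac12$, since $q+w^2/2\ge\frac12$. The left side is at most $\frac13(1-\chi)+\frac32\chi|w|$. So (a) holds. On the wall we have $\Phi\Phi_w<-3V/(4\sqrt2\,m)$. Thus (b) is clear where $P\ge0$, and follows from \eqref{mcond} where $P<0$. This proves \eqref{pos}, and it also bounds $\om$ from above for $x\le0$.
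\end{proof}

We denote the negative enstrophy and its dissipation by
\[
Z(t)=\frac12\int_{-\infty}^{\sqrt3}\!\int_0^\infty\om_-^2\,dydx,\qquad E(t,x)=\int_{\{\om<0\}}\om_y^2\,dy.
\]

\begin{lemma}\label{lem:enst}
For $t\ge1$,
\[
\int_{-\infty}^{\sqrt3}\!\int_0^\infty\om^2\,dydx\le Ct,\qquad Z'(t)\le\int_{-\infty}^{\sqrt3}\big(P\,\om_-(t,x,0)-E\big)dx .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{vort} by $-\om_-$ and integrate. The flux through $x=\sqrt3$ has a good sign, and cutoffs at infinity are removed by Lemma \ref{lem:basic}(2). This gives the second inequality. The same computation for $\om_+$, with $|\om|\le K$, shows that the integral of $\om^2$ grows at a bounded rate for $t\ge\frac12$.

It remains to bound this integral at one time in $(\frac12,1)$. Over the whole half-plane,
\[
\frac{d}{dt}\iint\frac{(u-U)^2}2+\iint\om^2=-\iint U'(u-U)^2-\int(1-U)\,\om|_{y=0}\,dx.
\]
By \eqref{neg} and Gronwall's inequality, $\int_0^1\iint\om^2\le C$.
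\end{proof}

\section{Proof of finite-time breakdown}

\subsection{The jet and the functional}
The first step is to show that the jet is never cut.

\begin{proposition}\label{prop:jet}
For every $x_*<1$ there is $T_0$ such that
\[
\max_yu(t,x,y)>V(x)\qquad\text{for }\ T_0\le t\le T-T_0,\quad -\tfrac32\le x\le x_* .
\]
\end{proposition}

Let $\eps>0$ be a small absolute constant, fixed in Section \ref{sec:below}. Let $x_\eps\in(0,1)$ be defined by $U(x_\eps)^2=1+\eps$, and put
\begin{equation}\label{defW}
W(x)=\sqrt{U^2-1-\eps},\qquad g(x)=-W'=\frac PW\qquad(|x|<x_\eps).
\end{equation}
We apply Proposition \ref{prop:jet} with $x_*=(1+x_\eps)/2$. By Lemma \ref{lem:basic}(3), the open set $\{u>V\}$ has nonempty intervals as its vertical sections. A partition of unity therefore gives a continuous function $Y(t,x)>0$ with
\[
u\big(t,x,Y(t,x)\big)>V(x).
\]
We say that a point is \emph{below the jet} if $y<Y(t,x)$. Set
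\[
\phi(x,w)=\tfrac12\big((W+1)^2-(w+1)^2\big)\quad\text{for }w<W(x),\qquad \phi=0\quad\text{otherwise},
\]
and define
\[
\cE(t)=\int_{1/5}^{x_\eps}\!\int_0^Y\phi(x,u)\,dydx-\frac16Z(t),\qquad \cD(t)=\int_{1/5}^{x_\eps}\!\int_0^Y(W-u)_+\,dydx.
\]

\begin{proposition}\label{prop:growth}
If $\eps$ is small enough, there are $c>0$ and $T_1$ such that
\[
\cE'(t)\ge c+\eps\cD(t)\qquad\text{for a.e. }t\in[T_1,T-T_1].
\]
\end{proposition}

\begin{proposition}\label{prop:mass}
There are $C$ and $T_1$ such that $\cD(t)\le Ct$ for $t\in[T_1,T-T_1]$.
\end{proposition}

Proposition \ref{prop:jet} is proved in Sections \ref{sec:shear} and \ref{sec:jet}. Propositions \ref{prop:growth} and \ref{prop:mass} are proved in Section \ref{sec:below}.

\subsection{Proof of Theorem \ref{thm:main}}
Take the same $T_1\geq1$ in both propositions. Since $|\phi(x,u)|\le C(W-u)_+$, we have $\cE\le C\cD\le Ct$. Lemma \ref{lem:enst} and Proposition \ref{prop:mass} give $\cE(T_1)\ge-C$. By Proposition \ref{prop:growth},
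\[
\cE'\ge c+c\max(\cE,0)\qquad\text{on }[T_1,T-T_1].
\]
So $\cE$ reaches $1$ by a time independent of the solution, and then grows exponentially. This is incompatible with $\cE\le Ct$ unless $T$ is smaller than an absolute constant $T_*$. Undoing the normalization multiplies times by $y_0/|c_0|=4\pi y_0^2/|\alpha|$. \qed

\subsection{Proof of Theorem \ref{thm:NS}}
We return to the original variables. Suppose that \eqref{NS1} and \eqref{NS2} hold along a sequence. Put
\[
\bar u^\nu(t,x,z)=u^\nu(t,x,\sqrt\nu z),\qquad \bar v^\nu=\nu^{-1/2}v^\nu(t,x,\sqrt\nu z)=-\int_0^z\pa_x\bar u^\nu dz'.
\]
Take $\varphi\in C_c^\infty([0,T)\times\R)$ and $\vartheta\in C_c^\infty(0,\infty)$, and let $\Theta(z)=\int_0^z\vartheta$. Let $\chi(y)$ be a cutoff equal to $1$ near $0$ and supported in $[0,y_0/2)$. We test \eqref{NS} with $\mathbf f=(\pa_y,-\pa_x)\big(\varphi\chi\,\Theta(y/\sqrt\nu)\big)$. Outside a layer of width $O(\sqrt\nu)$ we have $\mathbf f=\Theta(\infty)\mathbf f^0$, where $\mathbf f^0=(\pa_y,-\pa_x)(\varphi\chi)$. Using \eqref{NS2}, we obtain
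\begin{align*}
&\iiint\big(\bar u^\nu\varphi_t\vartheta+(\bar u^\nu)^2\varphi_x\vartheta+\bar u^\nu\bar v^\nu\varphi\vartheta'+\bar u^\nu\varphi\vartheta''\big)+\iint (u^e\varphi)|_{t=0}\,\vartheta\\
&\qquad+\Theta(\infty)\Big(\iiint\big(\bu^\nu\cdot\mathbf f^0_t+\bu^\nu\otimes\bu^\nu:\nabla\mathbf f^0\big)+\iint(\bu^e\cdot\mathbf f^0)|_{t=0}\Big)=O(\sqrt\nu).
\end{align*}
By \eqref{NS1} and the Euler equations, the last bracket tends to $\iint(u^e_t+u^eu^e_x)\varphi\,dxdt$.

When $\varphi$ does not depend on $t$, the same computation shows that $t\mapsto\iint\bu^\nu\cdot\mathbf f$ is uniformly Lipschitz. This function equals
\[
\iint\bar u^\nu\varphi\vartheta+\Theta(\infty)\iint\bu^\nu\cdot\mathbf f^0+O(\sqrt\nu),
\]
and the second term converges in $L^2(0,T)$. Together with the spatial bounds in \eqref{NS2}, this makes $\bar u^\nu$ relatively compact in $L^2_{\rm loc}$. A subsequence therefore converges to a weak solution $u^p$ of \eqref{Prandtl}, for which $\pa_x^ju^p$ $(j\le3)$ and $\sqrt t\,\pa_zu^p$ are bounded.

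We now use parabolic estimates in $(t,z)$ at fixed $x$ \cite{LSU}. The $L^p$ estimates, applied in turn to $u^p$, $\pa_xu^p$ and $\pa_x^2u^p$, show that $\pa_xu^p$ and $\pa_x\pa_zu^p$ are locally H\"older continuous for $t>0$. The Schauder estimates for $u^p$ and $\pa_zu^p$ then give the remaining continuous derivatives. Finally, $(\pa_t-\pa_z^2)u^p=O(t^{-1/2})$ locally, so the initial value is attained locally uniformly in $z>0$. Hence $u^p$ is regular on $[0,T^*]$, which contradicts Theorem \ref{thm:main}. \qed

\section{Shear estimates on the two sides of the jet}\label{sec:shear}

\subsection{The upper side}
The next proposition says that the jet is thick at low levels. It is essential that the exponent is larger than $1$ and that $C$ does not depend on $h_0$.

\begin{proposition}\label{prop:thick}
Let $0<x_*<1$. There is $C$ such that, for every $h_0>0$, there is $T'=T'(h_0)\geq1$ with
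\[
-\om\le C\,\ell(x,u)^{1+\sigma}\qquad\text{whenever }\ t\ge T',\quad -3\le x\le x_*,\quad u>0,\quad \ell(x,u)\ge h_0.
\]
\end{proposition}

\begin{proof}
Since $|\om|\le K$, it suffices to treat a level $h\in[h_0,h_1]$, where $h_1$ is small and depends only on $x_*$. We use Lemma \ref{lem:comp} with the minus sign. The waiting times below are bounded in terms of $h_0$.

\smallskip
\textbf{Step 1: far ahead of the vortex.}
We work in $\{t>1,\ x\le\min(-3,-R+\frac12(t-1))\}$. There $u\ge U\ge\frac35$, so (c) holds. Put
\[
\Phi_1=2|x|^{-1/2}(w-U+h),\qquad \Phi_2=2|x|^{-1/4}(w-U+h)^{1+\sigma}.
\]
At $t=1$, \eqref{neg} gives $-\om\le C|x|^{-2\gamma}$. This is smaller than both $\Phi_1$ and $\Phi_2$ for $x\le-R$, if $R=R(h_0)$ is large.

Since $\cT(w-U)=-U'(w-U)\ge0$, we have $\cT\Phi_1>0=\pa_w^2\Phi_1$. On the wall, $\Phi_1\pa_w\Phi_1\ge16/(|x|(1+x^2))>P$. Hence $-\om<\Phi_1$.

It follows that $\Phi_2<\Phi_1$ at every contact point of $\Phi_2$. This excludes the wall, where $w-U=4/(1+x^2)$ and $\Phi_2>\Phi_1$. It also gives
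\[
\Phi_2^2\,\pa_w^2\Phi_2\le\frac{4\sigma(1+\sigma)}{|x|}\Phi_2<\frac{3}{20|x|}\Phi_2\le\cT\Phi_2.
\]
Hence $-\om<\Phi_2$. At $x=-3$ we have $w-U\le2\ell$, so for large $t$
\begin{equation}\label{entry}
-\om\le20h^{1+\sigma}\qquad\text{if }x=-3,\quad \ell\le4h.
\end{equation}

\textbf{Step 2: a barrier with a flat bottom.}
Let $x_h\in(-\sqrt3,-1)$ be defined by $\lw(x_h)=h/2$. We carry \eqref{entry} forward in two stages, on intervals $[x',x'']$ with the following parameters:
\[
\begin{array}{c|cccc}
&[x',x'']&\tau&\ell_1(x')&\ell_2(x')\\\hline
\text{first stage}&[-3,x_h]&20h^{1+\sigma}&h/4&3h\\
\text{second stage}&[x_h,x_*]&300h^{1+\sigma}&3h/4&2h
\end{array}
\]
Put $\rho=x-x'+h$ and $\beta=h^{1+\sigma/4}/\rho$. Define $\ell_1(x)$ and $\ell_2(x)$ by $\ell_1'=\beta$ and $\ell_2'=-\beta$. Each of them changes by at most $h/8$. Let $w_i=\sqrt{U^2+2\ell_i}$, and define
\[
\xi=\operatorname{dist}(w,[w_1,w_2]),\qquad s=\frac{\xi}{\kappa\rho\,\tau^{1/\gamma}},\qquad \Phi=2\tau e^{x+3}(1+s^n)^{\gamma/n},\qquad n=1000.
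\]
Here $\kappa$ is a small constant depending on $x_*$, chosen before $h_1$.

We claim that $-\om<\Phi$ on $[x',x'']$ for large $t$. The first stage then gives $-\om\le300h^{1+\sigma}$ for $x\le x_h$, $u>0$ and $h/2\le\ell\le5h/2$. The second stage gives the required bound at level $h$ for $x\geq x_h$.

Note that $\Phi\ge(\xi/\kappa\rho)^\gamma$. For small $\kappa$, every point where $-\om\ge\Phi$ satisfies
\begin{equation}\label{where}
\xi\le K^{1/\gamma}\kappa\rho\le\rho/100,\qquad w>w_1/2\ge\sqrt h/4.
\end{equation}
The first inequality follows from $|\om|\le K$. The second follows from \eqref{neg}, because $w\le w_1/2$ implies $w-U\le3\xi$.

At $x=x'$, points satisfying \eqref{where} have levels within $h/4$ of $[\ell_1,\ell_2]$. At these levels $-\om\le\tau<\Phi$ after some time $t'$, by \eqref{entry} or by the first stage. We apply Lemma \ref{lem:comp} in the region
\[
x'\le x\le\min\big(x'',\,x'+\tfrac14\sqrt h\,(t-t')\big).
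\]
There is no contact on its left boundary, and (c) holds on its right boundary by \eqref{where}.

We next check (b). In the first stage $\xi\ge c$ on the wall for $x\le-\sqrt3$, so there is no contact there when $\kappa$ is small. For $-\sqrt3<x\le x_h$, the wall has $\lw>\ell_1$, so $\Phi\Phi_w\ge0>P$. In the second stage the wall has $\xi\ge c(\ell_1-\lw)\ge c\rho$, so again there is no contact.

\smallskip
\textbf{Step 3: the interior inequality.}
Where $\xi>0$, we have $\cT\xi=\beta-\xi w_i'$ with $i=1$ or $2$, and $|w_i'|\le|U'|+\beta/w_i\le C/\rho$. Therefore
\[
\cT\Phi\ge w\Phi+\Big(\beta-\frac{C\xi}\rho\Big)\Phi_\xi,\qquad \Phi_{ww}=\frac{\Phi_\xi}{\xi}\cdot\frac{n-1-(1-\gamma)s^n}{1+s^n}.
\]
Choose a constant $s_2$ such that the last fraction is at most $-(1-\gamma)/2$ for $s\ge s_2$. There are three cases.

If $s\ge s_2$, we use $\Phi^2\ge\kappa^{-2\gamma}(\xi/\rho)^2$, which holds by \eqref{where}. For small $\kappa$ it gives $\Phi^2\Phi_{ww}\le-C\xi\Phi_\xi/\rho$, and (a) follows.

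If $s\le s_2$, then $C\xi/\rho\le\beta/2$ and $\Phi^2\Phi_{ww}\le C\tau^2\Phi_\xi/\xi$. The latter is at most $\beta\Phi_\xi/2$ unless
\[
s\le C\tau^{2-1/\gamma}h^{-1-\sigma/4}\le Ch^{\sigma/4}.
\]

In this remaining case, which includes $\xi=0$, we have $\Phi^2\Phi_{ww}\le Ch^{-4}s^{n-2}\Phi\le Ch^3\Phi<w\Phi$. Thus (a) holds in all cases.
\end{proof}

\subsection{The lower side}
Ahead of a point where the jet is weak, the positive shear is small near the top of the profile.

\begin{lemma}\label{lem:fan}
There are absolute constants $t_1,C$ with the following property. Let $t_0\ge1$, $-\frac32\le x_0<1$, $h>0$ and $b(t_0,x_0)\le h$. For $0<t-t_0\le t_1$, the characteristics of level at least $h$ that leave $(t_0,x_0)$ to the right do not cross each other. Let $\bar w(t,x)$ be their velocity in the fan that they fill. In the part $x\le1$ of the fan,
\[
u\le\bar w,\qquad \om\le C(t-t_0)^{-1/2}(\bar w-u)^\gamma .
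\]
\end{lemma}

\begin{proof}
Since $P'$ is bounded, for small $t_1$ the characteristics do not cross, and $0<\bar w_x\le2/(t-t_0)$. Lemma \ref{lem:basic}(4) gives $u\le\bar w$. Take $\Phi=A(t-t_0)^{-1/2}(\bar w-w+\eta)^\gamma$ with $A>K$, $t_1\le1$ and $\eta>0$. At a contact point, $\bar w-w+\eta<1$.

Condition (c) holds on the left boundary because $u\le\bar w$. It holds at $x=1$ because $\bar w\ge1$ there, so that $u>0$ at contact points. Since $\cT(\bar w-w)=-\bar w_x(\bar w-w)$, at contact points we have
\[
\cT\Phi\ge-\frac{3\Phi}{t-t_0},\qquad \Phi^2\Phi_{ww}\le-\frac{\gamma(1-\gamma)A^2\Phi}{t-t_0}.
\]
So (a) holds for large $A$.

Condition (b) is clear for $x\ge0$. Let $x<0$. The characteristics of the fan start with speed at least $1$, and $|P(X)|\ge c|P(x)|$ for $-\frac32\le X\le x$. Hence $\bar w-1\ge c(t-t_0)|P(x)|$. On the wall this gives $\Phi|\Phi_w|\ge cA^2|P|^{2\gamma-1}>|P|$. We conclude by letting $\eta\to0$.
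\end{proof}

\section{Persistence of the jet}\label{sec:jet}

This section proves Proposition \ref{prop:jet}. We may assume $x_*>0$.

For $-\frac32\le x\le1$ we have $V\ge\frac15$. So a right-moving characteristic of level $\ell\in[0,1]$ is a graph $t=t(x)$ with slope $(V^2+2\ell)^{-1/2}$. Let $Q_0=(t_0,x_0)$ be a point with $h=b(Q_0)>0$, and let $t=t_0(x)$ be the characteristic of level $h$ through it. The \emph{lead} of a point $(t,x)$ is
\[
d(t,x)=t_0(x)-t.
\]
There is an absolute constant $\mu\ge1$ with the following property. Along two such characteristics of levels $\ell>\ell'$, the difference of the leads grows in $x$ at a rate between $(\ell-\ell')/\mu$ and $\mu(\ell-\ell')$.

Let $0<\delta\le h/2$ and $r>0$. We call the triple $(Q_0,\delta,r)$ \emph{bad} if there is a point $Q_1=(t_1,x_1)$ with
\[
0\le x_1-x_0\le r,\qquad d(Q_1)=\delta r,\qquad b(Q_1)\le h-\delta.
\]
The \emph{size} of the triple is $\varsigma=r(h/\delta)^4$. The following lemma is our Harnack inequality.

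\begin{lemma}\label{lem:harnack}
There is $\varsigma_0>0$, depending only on $x_*$, with the following property. Let $h_0>0$, and let $T'$ be given by Proposition \ref{prop:thick} for $(1+x_*)/2$ and $h_0/2$. If
\[
T'+1\le t_0\le T-1,\qquad -\tfrac32\le x_0\le x_*,\qquad b(Q_0)\ge h_0,
\]
then no triple $(Q_0,\delta,r)$ of size at most $\varsigma_0$ is bad.
\end{lemma}

\begin{proof}
We prove the following claim. \emph{A bad triple of size $\varsigma\le\varsigma_0$ produces a bad triple of size at most $\varsigma/2$. The new base point is within distance $C\varsigma$ of $Q_0$, and it has $x\ge x_0$ and $b\ge b(Q_0)$.}

The claim implies the lemma. For small $\varsigma_0$ it can be iterated, with all points staying in $\{T'\le t\le T,\ x\le(1+x_*)/2\}$. This gives bad triples whose sizes tend to zero. But $b$ is Lipschitz on this set, so a bad triple has $\delta\le\Lambda r$, and hence $\varsigma\ge h_0/\Lambda$.

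Suppose that the claim fails for a bad triple $(Q_0,\delta,r)$. Put
\[
r_1=\frac r{64\mu},\qquad L=2+4\mu(1+\mu),\qquad A=\mu L,\qquad M=128A.
\]

\textbf{Step 1: a packet of jet fluid.}
For $r'\in[r_1,2r_1]$, the triple $(Q_0,\delta/2,r')$ has size at most $\varsigma/2$, so it is not bad. Hence
\begin{equation}\label{alive}
b>h-\delta/2\qquad\text{at }x=x_0+r_1,\quad \tfrac12\delta r_1\le d\le\delta r_1.
\end{equation}
At the station $x=x_0+r_1$, let $\psi$ be a product of standard bump functions of $d$ and $\ell$, with values in $[0,1]$ and support in
\[
\tfrac12\delta r_1<d<\delta r_1,\qquad h-\tfrac34\delta<\ell<h-\tfrac12\delta,\qquad w>0.
\]
Extend $\psi$ to $x_0+r_1\le x\le x_0+Lr$ by $\cT\psi=0$. Then $|\pa_w^j\psi|\le C\delta^{-j}$ for $j\le2$, and $|d|\le A\delta r$ on the support.

By \eqref{alive}, the profiles at this station descend through all the levels of the packet. By Proposition \ref{prop:thick}, they do so with slope at most $Ch^{1+\sigma}$. Therefore
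\begin{equation}\label{flux}
\iint u\,\psi(t,x_0+r_1,u)\,dydt\ge c\,\delta r\cdot\delta h^{-1-\sigma}.
\end{equation}

\textbf{Step 2: the shear in the packet.}
We show that
\begin{equation}\label{fric}
|\om|\le C\big(r^{-1/2}\delta^\gamma+h^{1+\sigma}\big)\qquad\text{where }(t,x,u)\in\operatorname{supp}\psi.
\end{equation}
Negative shear is covered by Proposition \ref{prop:thick}. If $\delta$ exceeds a small absolute constant, the bound $|\om|\le K$ is enough. So assume that $\delta$ is small.

Given $(t,x)$ in the support, let $Q_2$ be the point at the station $x-r_1/2$ with lead $-2A\delta r$. Suppose that $h':=b(Q_2)>h+M\delta$. Put $\delta'=(h'-h)/2$ and $r'=2A\delta r/\delta'\le4Ar/M$. By Lemma \ref{lem:basic}(4), the point at the same station with lead zero has $b\le h$. Hence $(Q_2,\delta',r')$ is bad. Since $h'/\delta'=2+h/\delta'\le2h/\delta$, its size is at most $64A\varsigma/M=\varsigma/2$. This was excluded, so $b(Q_2)\le h+M\delta$.

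The characteristic of level $h+M\delta$ from $Q_2$ gains at most $\mu M\delta r_1/2=A\delta r$ before it reaches the station $x$. So $(t,x)$ lies in the fan of Lemma \ref{lem:fan} based at $Q_2$, on a characteristic of level at most $h+C\delta$. The elapsed time is comparable to $r$, and $\bar w-u\le C\delta$ on the support of $\psi$. Lemma \ref{lem:fan} now gives \eqref{fric}.

\smallskip
\textbf{Step 3: the packet cannot be stopped.}
Let $\Gamma$ be the characteristic of level $h-\delta$ from $Q_1$. We have $b\le h-\delta$ on $\Gamma$, so $\psi(t,x,u)$ vanishes there for all $y$.

At the station $x'=\max(x_1,x_0+r_1)$, the curve $\Gamma$ has lead at least $\delta r-\mu\delta r_1>\delta r_1$. So the whole support of $\psi$ is behind $\Gamma$, by at most $(1+\mu)\delta r$. It then gains on $\Gamma$ at a rate at least $\delta/(4\mu)$. At the station $x_0+Lr$ the whole support is therefore ahead of $\Gamma$.

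Integrate \eqref{kin} over $x_0+r_1<x<x_0+Lr$, keeping for $x>x'$ only the part behind $\Gamma$. The only boundary flux is \eqref{flux}. Hence this flux is at most
\[
\iint\Big(\int|\psi_{ww}|\,\om^2dy+|\psi_w\om|_{y=0}\Big)dtdx .
\]
The support has area at most $C\delta r^2$ in $(t,x)$. By Lemma \ref{lem:basic}(3), the integral of $|\om|$ in $y$ over the levels of the packet is at most $C\delta$. With \eqref{fric}, we get
\[
c\,\delta^2r\,h^{-1-\sigma}\le Cr^2\big(r^{-1/2}\delta^\gamma+h^{1+\sigma}\big).
\]
Since $\gamma+\sigma\ge1$ and $\delta\le h\le1$, this gives $c\le r^{1/2}(h/\delta)^2=\varsigma^{1/2}$. That is false if $\varsigma_0$ is small, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jet}]
Choose an integer $N\geq48/\varsigma_0$ and put $h_0=2^{-N-2}$. Given $x\in(-\frac32,x_*]$, let $r=(x+\frac32)/N\le\varsigma_0/16$.

Let $Q_0$ be as in Lemma \ref{lem:harnack}, with $h=b(Q_0)$. The triple $(Q_0,h/2,r)$ is not bad. So the point $Q_1$ at the station $x_0+r$ with lead $hr/2$ has $b(Q_1)>h/2$. For fixed $x_0$, the time of $Q_1$ depends continuously on $t_0$ and differs from it by at most $Cr$.

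By the intermediate value theorem, a lower bound $b\ge h_*\ge h_0$ on a time interval at the station $x_0$ gives $b\ge h_*/2$ at the station $x_0+r$. The time interval is shortened by at most $Cr$ at each end. We start from $b\ge\lw>\frac14$ at $x=-\frac32$. After $N$ steps, $b\ge h_0>0$ at the station $x$, for $T'+C\le t\le T-C$.
\end{proof}

\section{Estimates below the jet}\label{sec:below}

In this section $T_1\le t\le T-T_1$, where $T_1$ is large enough for $Y$ to be defined along all the curves that we use. By \eqref{pos}, we may also assume that
\begin{equation}\label{pos2}
\om\le(1+\eps)k\big(\tfrac12-\ell\big)^{3/4}\quad\text{for }0\le x\le1,\qquad \om\le(1+\eps)k\quad\text{where }u=W,\ x\geq0.
\end{equation}

\subsection{The shape of the profiles}

\begin{lemma}\label{lem:lower}
Below the jet, $u>0$ for $0\le x\le\frac15$. For $\frac15\le x<x_\eps$, the set $\{y<Y:u<W\}$ is an interval.
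\end{lemma}

\begin{proof}
For $-\frac32\le x<-1$, the interval $\{u>V\}$ contains both $0$ and $Y$. By continuity, $u\ge1$ below the jet at $x=-1$. Apply \eqref{lin} on $0<y<Y$ along the lines $\dot X=1$ in $-1\le x\le0$. The source $-P$ is nonnegative, and $u>V\ge1$ at $y=Y$. Hence $u\ge1$ below the jet for $-1\le x\le0$.

Next use the characteristic that leaves $x=0$ with speed $1$. Its velocity is $\sqrt{U^2-8}\le1$, and $U(\frac15)^2>8$. The maximum principle gives $u\ge\sqrt{U^2-8}>0$ for $0\le x\le\frac15$.

Finally, follow the characteristic $\dot X=W(X)$ back to $x=-\frac9{10}$, where $W<1$. Then $\zeta>0$ at that time and at $y=Y$, and $\{\dot X>1\}$ is an interval. Lemma \ref{lem:sturm} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mass}}
Consider the compact set $\mathcal R=\{\frac15\le x\le x_\eps,\ -V\le w\le W\}$. Let $\psi_0\ge0$ be smooth, equal to $1$ on $\mathcal R$, and supported in a small neighborhood of $\mathcal R$. We have $P\ge c$ on $[\frac1{10},1]$. So every characteristic starting in $\operatorname{supp}\psi_0$ reaches $x=\frac1{10}$ with negative velocity, within a fixed time $T_2$. Until then it stays in $\{x<x_*,\ w<V\}$.

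Fix $t_0$. Let $\psi$ be the solution of $\cT\psi=0$ in $\{x>\frac1{10}\}$ with $\psi(t_0)=\psi_0$ and zero inflow. It is smooth with bounded derivatives, and it vanishes at the time $t_0+T_2$. Integrate \eqref{kin} below the jet. There is no flux near $y=Y$, where $u>V$. There is none at $x=\frac1{10}$, where $u>0$. Therefore, by Lemmas \ref{lem:shear} and \ref{lem:enst},
\[
\cD(t_0)\le C\iint_{y<Y}\psi_0(x,u)\le C\int_{t_0}^{t_0+T_2}\!\!\int_0^1\Big(\int_0^\infty\om^2dy+|\om|_{y=0}\Big)dxdt\le Ct_0.\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:growth}}
Write $D=W-u$. Since $P=-WW'$, in the region $w<W$ we have
\[
\cT\phi=g\,(W-w),\qquad \phi_w=-(w+1).
\]
Integrate \eqref{kin} below the jet over $\frac15<x<x_\eps$. At $x=x_\eps$ we have $W=0$ and $u\ge-2$, so $u\phi\le0$. With Lemma \ref{lem:enst}, this gives
\begin{equation}\label{budget}
\cE'\ge\int_0^Yu\phi\,dy\Big|_{x=1/5}+\int_{1/5}^{x_\eps}\!\int_0^Y(\cT\phi+\phi_w\om_y)\,dydx+\frac16\int_{-\infty}^{\sqrt3}\big(E-P\om_-|_{y=0}\big)dx .
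\end{equation}

We shall use the following elementary inequality. Suppose that $\om\le0$ on $[y',y'']$, that $u$ decreases by $m$ on this interval, and that $a\ge0$. Then
\begin{equation}\label{elem}
a\big(\om_-(y')-\om_-(y'')\big)-\int_{y'}^{y''}\om_y^2\,dy\le\sqrt{a^3m/3}.
\end{equation}
Indeed, suppose that $\theta=\om_-(y')-\om_-(y'')$ is positive. Then
\[
\tfrac23\theta^{3/2}\le\int\om_-^{1/2}|\om_y|\,dy\le\Big(m\int\om_y^2\,dy\Big)^{1/2},
\]
and the maximum of $a\theta-4\theta^3/(9m)$ is $\sqrt{a^3m/3}$.

\smallskip
\underline{The inflow.}
At $x=\frac15$ we have $u\phi\ge0$ below the jet, by Lemma \ref{lem:lower}. The profile climbs from $1$ to $W$. By \eqref{pos2}, the first term of \eqref{budget} is at least
\[
I_1=\frac1{(1+\eps)k}\int_1^W\frac{w\,\phi}{(\frac12-\ell)^{3/4}}\,dw\,\Big|_{x=1/5}.
\]

\underline{The wall outside $(\frac15,x_\eps)$.}
Where $P\le0$, the last integrand in \eqref{budget} is nonnegative. Where $P>0$, apply \eqref{elem} from the wall to the first zero of $\om$, which may be at infinity. This gives
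\begin{equation}\label{wall}
P\om_-|_{y=0}-E\le\sqrt{P^3\Delta/3}.
\end{equation}
Here we may take $\Delta=1$ on $(-\infty,-\sqrt3)$ and $\Delta=1+V$ on $(x_\eps,\sqrt3)$, since $u\ge U$. We may take $\Delta=1$ on $(0,\frac15)$, by Lemma \ref{lem:lower}.

\smallskip
\underline{The main region.}
Fix $x\in(\frac15,x_\eps)$, and put
\[
D_0=(W-1)_+,\qquad \Delta=(1-W)_+,\qquad a_0=1+\min(1,W),\qquad \tilde g=(1-\eps)g.
\]
Suppose first that the interval of Lemma \ref{lem:lower} is nonempty, and let $y_1<y_2$ be its endpoints. Then $u(y_1)=\min(1,W)$ and $u(y_2)=W$. Integration by parts and \eqref{pos2} give
\begin{equation}\label{loc1}
\int_0^Y(\cT\phi+\phi_w\om_y)\,dy\ge\int_{y_1}^{y_2}(gD+\om^2)\,dy-a_0\,\om_-(y_1)-(1+\eps)(W+1)k .
\end{equation}

If $y_1>0$, apply \eqref{elem} with $a=P$ from the wall to the first point where $\om\ge0$ or $y=y_1$. This gives
\begin{equation}\label{loc2}
P\big(\om_-(0)-\om_-(y_1)\big)-\int_{(0,y_1)\cap\{\om<0\}}\om_y^2\,dy\le\sqrt{P^3\Delta/3},
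\end{equation}
and the same inequality is trivial if $y_1=0$.

Let $m\ge0$ be the amount by which $u$ decreases between $y_1$ and the first point $y\ge y_1$ where $\om\ge0$. Then \eqref{elem} with $a=6a_0+P$ gives
\begin{equation}\label{loc3}
\Big(a_0+\frac P6\Big)\om_-(y_1)-\frac16\int_{(y_1,y_2)\cap\{\om<0\}}\om_y^2\,dy\le\sqrt{Bm},\qquad B:=2\Big(a_0+\frac P6\Big)^3 .
\end{equation}
On $(y_1,y_2)$, the function $D$ rises from $D_0$ to $D_0+m$ and ends at $0$. Hence
\begin{equation}\label{loc4}
\int_{y_1}^{y_2}(\tilde gD+\om^2)\,dy\ge2\sqrt{\tilde g}\int_{y_1}^{y_2}\sqrt D\,|D_y|\,dy\ge\frac43\sqrt{\tilde g}\,\big(2(D_0+m)^{3/2}-D_0^{3/2}\big).
\end{equation}

Define
\begin{equation}\label{defH}
H(x)=\sup_{m\ge0}\Big\{\sqrt{Bm}-\frac83\sqrt{\tilde g}\,\big((D_0+m)^{3/2}-D_0^{3/2}\big)\Big\}.
\end{equation}
Adding \eqref{loc1}--\eqref{loc4}, we find that the last two integrands of \eqref{budget} at $x$ sum to at least
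\[
\eps g\int_0^YD_+\,dy+\frac43\sqrt{\tilde g}\,D_0^{3/2}-(1+\eps)(W+1)k-H-\frac16\sqrt{P^3\Delta/3}.
\]
This remains true if the interval is empty. In that case $D_0=0$, and \eqref{wall} holds with $\Delta=1-W$.

\smallskip
\underline{Conclusion.}
We have $g\ge1$ on $(\frac15,x_\eps)$; see Appendix \ref{app}. Therefore
\[
\cE'\ge\eps\cD+I_1+I_2-I_3-I_4-I_5,
\]
where
\begin{gather*}
I_2=\frac43\int_{1/5}^{x_\eps}\sqrt{\tilde g}\,D_0^{3/2}dx,\qquad I_3=(1+\eps)\int_{1/5}^{x_\eps}(W+1)k\,dx,\\
I_4=\int_{1/5}^{x_\eps}H\,dx,\qquad I_5=\frac1{6\sqrt3}\int_{-\infty}^{\sqrt3}P_+^{3/2}\sqrt\Delta\,dx .
\end{gather*}
These five numbers depend only on $\eps$. They are continuous at $\eps=0$, by dominated convergence. By Lemma \ref{lem:num}, $I_1+I_2-I_3-I_4-I_5>\frac13$ at $\eps=0$. It remains to fix $\eps>0$ small enough. \qed

\appendix

\section{Five elementary integrals}\label{app}

\begin{lemma}\label{lem:num}
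For $\eps=0$,
\[
I_1\ge2.94,\qquad I_2\ge1.17,\qquad I_3\le1.82,\qquad I_4\le1.69,\qquad I_5\le0.25 .
\]
In particular, $I_1+I_2-I_3-I_4-I_5\ge0.35$.
\end{lemma}

\begin{proof}
For $\eps=0$ we have $x_\eps=1$ and $W=\sqrt{8(1-x^2)}/(1+x^2)$. On $[0,\sqrt3]$, the function $P$ increases to its maximum $3+2\sqrt2$ at $x=\sqrt2-1$ and then decreases.

The function $g$ increases on $(0,1)$, so $W$ is concave. Indeed, with $\xi=x^2$,
\[
\frac{d}{d\xi}\log g^2=\frac1{\xi(1-\xi)}-\Big(\frac2{3-\xi}+\frac4{1+\xi}\Big).
\]
The bracket is at most $\frac{14}3$ for $\xi\le\frac14$, and less than $4$ for $\xi\ge\frac14$. The first term is at least $\frac{16}3$ and $4$ in these two ranges. In particular $g\ge g(\frac15)>1$ for $x\ge\frac15$. Replacing $\eps=0$ by $\eps>0$ only increases $g$.

\smallskip
\underline{The integral $I_1$.}
Put $s=(W^2-w^2)/2$. Then $\frac12-\ell=1+s$, and
\[
\phi=s+W-w\ge s+\frac sW+\frac{s^2}{2W^3}.
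\]
At $x=\frac15$ we have $k^{-2}=0.95$ and $W<2.665$, and $s$ ranges over an interval containing $[0,3.05]$. Explicit integration gives
\[
\int_0^{3.05}\frac{s\,ds}{(1+s)^{3/4}}>2.121,\qquad \int_0^{3.05}\frac{s^2ds}{(1+s)^{3/4}}>3.97.
\]
Hence $I_1\ge\sqrt{0.95}\,(1.375\cdot2.121+3.97/37.9)>2.94$.

\smallskip
\underline{The integrals $I_2$, $I_3$ and $I_4$.}
We divide $[\frac15,1]$ into eight intervals $[x',x'']$ of length $\frac1{10}$. Since $dx=-dW/g$ and $g$ increases, such an interval contributes at least
\[
\tfrac8{15}\,g(x'')^{-1/2}\big(D_0(x')^{5/2}-D_0(x'')^{5/2}\big)
\]
to $I_2$. Since $k$ decreases and $W$ is concave, it contributes at most
\[
\tfrac1{10}\,k(x')\big(1+W(x')-\tfrac1{20}g(x')\big)
\]
to $I_3$. In \eqref{defH} we use $(D_0+m)^{3/2}-D_0^{3/2}\ge\max(\frac32\sqrt{D_0}\,m,\ m^{3/2})$. This gives the two bounds
\[
H\le\frac{(2+P/6)^3}{8\sqrt P}\sqrt{\frac W{W-1}}\quad(W>1),\qquad H\le\frac23B^{3/4}(64g)^{-1/4}.
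\]
The first bound increases with $P$ for $P\ge\frac{12}5$ and decreases with $W$. We use it on the first five intervals, with the maximum of $P$ and with $W(x'')$. On the last three we use the second bound, evaluated at $x'$.

The table lists the values at $x'$, rounded to three decimals, and the resulting bounds, rounded in the safe direction.
\[
\begin{array}{c|cccc|ccc}
x'&W&P&g&k&I_2\ \ge&I_3\ \le&I_4\ \le\\\hline
0.2&2.665&4.210&1.580&1.026&0.336&0.368&0.170\\
0.3&2.475&5.393&2.179&0.953&0.313&0.321&0.183\\
0.4&2.235&5.822&2.605&0.894&0.249&0.278&0.195\\
0.5&1.960&5.632&2.874&0.845&0.166&0.238&0.212\\
0.6&1.664&5.038&3.028&0.803&0.085&0.202&0.249\\
0.7&1.356&4.249&3.134&0.767&0.022&0.169&0.281\\
0.8&1.035&3.424&3.309&0.735&0&0.138&0.246\\
0.9&0.681&2.659&3.904&0.707&0&0.106&0.154\\\hline
\text{sum}&&&&&1.171&1.820&1.690
\end{array}
\]

\underline{The integral $I_5$.}
We bound $\int P_+^{3/2}\sqrt\Delta\,dx$ on the four sets where the integrand is nonzero.
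\begin{itemize}
\item On $(-\infty,-\sqrt3)$, we have $P\le3-2\sqrt2$ and $\int P\,dx=\frac12$. The contribution is at most $0.21$.
\item On $(0,\frac15)$, we have $P\le24x$. The contribution is at most $0.85$.
\item Where $0<W<1$, we have $P\le3.43$ and $P\,dx=-W\,dW$. The contribution is at most $\sqrt{3.43}\int_0^1W\sqrt{1-W}\,dW<0.5$.
\item On $(1,\sqrt3)$, we have $P\le2$, $\Delta\le2$ and $\int P\,dx=\frac12$. The contribution is at most $1$.
\end{itemize}
Thus $I_5\le2.56/(6\sqrt3)<0.25$.
\end{proof}

\end{document}
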